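\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\1}{\mathbf{1}}
\newcommand{\dv}{\mathbf{d}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Tw}{T^{\rm w}}
\newcommand{\tK}{\tilde{K}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\bias}{bias}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The Convergence Time of Consensus Propagation on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how long consensus propagation takes to average numbers on an arbitrary connected graph. For worst-case initial messages and error in the maximum norm, we identify the convergence time up to absolute constants, for all edge weights and all accuracies $\epsilon\le 1/4$. The upper bound holds under any asynchronous schedule. For the usual zero initialization, we find the asymptotics as $\epsilon\to0$ on every graph. There are exactly four regimes. On an irregular graph with unit weights and more than one cycle, the time is asymptotic to $(\bar d-2)\kappa\,\epsilon^{-1}\log(1/\epsilon)$, where $\bar d$ is the average degree and $\kappa$ is a norm of the inverse Laplacian. These results sharpen the bounds of Moallemi and Van Roy and remove their restriction to regular graphs.
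\end{abstract}

\section{Introduction}

\IEEEPARstart{S}{uppose} that each of $n$ processors holds a number $y_i\in[0,1]$, and that all of them must learn the mean $\bar y$ by exchanging messages along the edges of a graph. Moallemi and Van Roy \cite{MVR} introduced \textbf{consensus propagation}, a form of Gaussian belief propagation, for this task. The protocol has an attenuation parameter $\beta$. Raising $\beta$ moves the limit closer to $\bar y$, but may slow the approach to it. Convergence is known on every graph, even under asynchronous execution. The time needed to reach accuracy $\epsilon$ is less well understood. Three lines of work bear on it:
\begin{enumerate}
\item \textbf{(regular graphs)} For synchronous execution on a regular graph with unit weights, \cite[Thm.~3]{MVR} gives the bound $O((\tau^\star/\epsilon)\log(\tau^\star/\epsilon))$. Here $\tau^\star$ is the Ces\`aro mixing time of the non-backtracking walk. That paper leaves open the case of irregular graphs, asks whether the logarithm can be reduced to $\log(1/\epsilon)$ for the zero initialization, and makes a conjecture about $\tau^\star$ on tori.
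\item \textbf{(no attenuation)} Berthier, Bach, and Gaillard \cite{BBG} treat $\beta=\infty$ on regular graphs as a polynomial iteration. They compute its asymptotic rate and show that it is diffusive when the spectral gap is small.
\item \textbf{(diagonal dominance)} Zhang and Fu \cite{ZF} and Zhang, Cai, and Fu \cite{ZCF} give upper bounds on the error of Gaussian belief propagation for general diagonally dominant systems. In particular, they show that it converges at least at the Jacobi rate. For unit weights and large $\beta$, this rate corresponds to a time constant of $\bar d\beta$, where $\bar d$ is the average degree.
\end{enumerate}

These results do not identify the order of the convergence time on irregular graphs. Nor do they give lower bounds that hold for every choice of $\beta$. This paper makes the following contributions:
\begin{enumerate}
\item For every weighted graph, we determine the worst-case convergence time in the maximum norm up to absolute constants. The upper bound covers all initial conditions and asynchronous schedules.
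\item For unit weights, we estimate this time explicitly. The time constant for large $\beta$ is $(\bar d-2)\beta$, and it drops to order $\sqrt\beta$ when $\bar d=2$. This accounts for the separate treatment of cycles in \cite{MVR}.
\item For the zero initialization, we classify all weighted graphs. As $\epsilon\to0$, the time under the best $\beta$ has order $1$, $\log(1/\epsilon)$, $\epsilon^{-1/2}\log(1/\epsilon)$, or $\epsilon^{-1}\log(1/\epsilon)$. For unit weights we find the leading constant in every case.
\item On regular graphs we obtain the bound $O((\tau^\star/\epsilon)\log(1/\epsilon))$ and show that it cannot be improved in general. We also show that the torus conjecture fails in every dimension greater than one.
\end{enumerate}

Our subject is the original protocol. Modified message passing schemes can be faster, an example being the min-sum splitting scheme of Rebeschini and Tatikonda \cite{RT17}.

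\section{Algorithm}

Let $(V,E)$ be a connected simple graph with $n\ge2$ nodes. As in \cite{MVR}, $N(i)$ is the set of neighbors of $i$, and $\vec E$ is the set of directed edges, written $\{i,j\}$. Let $\dv=(d_i)$ be the vector of degrees, with mean $\bar d$ and maximum $\Delta$. Each edge has a weight $Q_{ij}=Q_{ji}>0$. We speak of \emph{unit weights} if all of these equal $1$. The weighted Laplacian is $\Gamma$, its pseudoinverse is $\Gamma^+$, and its least positive eigenvalue is $\lambda_2$.

\subsection{General Algorithm}

Fix $\beta\in(0,\infty)$. Each directed edge carries a message $(\mu_{ij},K_{ij})$, with initial values $\mu^{(0)}_{ij}\in[0,1]$ and $K^{(0)}_{ij}\ge0$. If $\{i,j\}$ is updated at time $t$, then
\begin{subequations}\label{eq:cp}
\begin{align}
\tK^{(t)}_{ij}&=1+\sum_{u\in N(i)\setminus j}K^{(t-1)}_{ui},\\
\frac1{K^{(t)}_{ij}}&=\frac1{\tK^{(t)}_{ij}}+\frac1{\beta Q_{ij}},\\
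\mu^{(t)}_{ij}&=\frac{y_i+\sum_{u\in N(i)\setminus j}K^{(t-1)}_{ui}\mu^{(t-1)}_{ui}}{\tK^{(t)}_{ij}}.
\end{align}
\end{subequations}
The other messages keep their values. With $S^{(t)}_i=1+\sum_{u\in N(i)}K^{(t)}_{ui}$, the estimate at node $i$ is
\[
x^{(t)}_i=\Bigl(y_i+\sum_{u\in N(i)}K^{(t)}_{ui}\mu^{(t)}_{ui}\Bigr)\Big/S^{(t)}_i .
\]
We divide time into consecutive \emph{rounds}. A round ends as soon as every directed edge has been updated during it. Under \emph{synchronous} execution, each time step is a round.

By \cite[Thm.~2]{MVR}, if there are infinitely many rounds, the messages converge to the unique fixed point $(\mu^\beta,K^\beta)$ of \eqref{eq:cp}, and
\[
x^{(t)}\to x^\beta=(I+\beta\Gamma)^{-1}y .
\]
The vector $x^\beta$ lies in $[0,1]^n$ and has mean $\bar y$.

\subsection{Measures of Convergence Time}

Let $\|\cdot\|$ be either the norm $\|x\|_{2,n}=\|x\|_2/\sqrt n$ used in \cite{MVR} or the larger norm $\|x\|_\infty$. Statements that name no norm hold for both. An estimate $x$ is \emph{$\epsilon$-accurate} if $\|x-\bar y\1\|\le\epsilon$. We always take $0<\epsilon\le1/4$.

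Let $\Tw(\epsilon)$ be the least $t^*$ for which some $\beta$ makes the synchronous estimates $\epsilon$-accurate for all $t\ge t^*$, all $y\in[0,1]^n$, and all initial conditions. Define $T^0(\epsilon)$ in the same way, but with the initial condition $K^{(0)}=0$. Thus $T^0\le\Tw$.

The distance from $x^\beta$ to $\bar y\1$ is governed by
\[
\kappa=\max_{y\in[0,1]^n}\|\Gamma^+y\| .
\]
For $\|\cdot\|_{2,n}$, we have $\kappa\le1/(2\lambda_2)$. For $\|\cdot\|_\infty$, the operator norm of $\Gamma^+$ equals $2\kappa$, because $\Gamma^+\1=0$. In that case $\kappa\ge1/(2\lambda_2)$, which is at least $1/(4\Delta)$ for unit weights.

\subsection{Relation to Prior Results}

Our starting point is the computation tree of Weiss and Freeman \cite{WF}; see also \cite{MJW}. Errors are propagated along this tree in \cite{ZCF}, and they are expressed through non-backtracking walks on regular graphs in \cite{RT19}. Connections between Gaussian belief propagation and operators on covering trees are also studied in \cite{Wat}. The quantity $\bar d-2$ is familiar from the speed of random walks on unimodular trees \cite{AL}.

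Aurell and Pfitzner \cite{AP} studied the protocol numerically on random graphs. They found a slow mode whose eigenvalue depends on the average degree but hardly on $n$. Lemma~\ref{le:slow} below gives the asymptotics of this eigenvalue. In their experiments the slow mode appeared to be absent when $K^{(0)}=0$. We will show that suitable inputs excite it on every irregular graph with more than one cycle.

\section{Convergence Time for General Graphs}

\subsection{The Escape Radius}

The \emph{universal cover} rooted at $v\in V$ is the tree whose nodes are the non-backtracking paths that start at $v$. Each of its nodes is a copy of the endpoint of the path, and each of its edges inherits a weight. Let $X_s$ be the continuous-time random walk on this tree that starts at the root and crosses edges at the rates $Q_{ij}$. Let $H_r$ be the first time it reaches depth $r$, and set
\[
a_\beta(r)=\max_{v\in V}\Ex_v\bigl[e^{-H_r/\beta}\bigr].
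\]
This is the largest probability of reaching depth $r$ within an independent exponential lifetime of mean $\beta$. The first theorem shows that it is the worst-case error of the protocol, up to one time step. Proofs are given in the appendices.

\begin{theorem}\label{th:error}
For any input, initial condition, and schedule, if $r$ rounds are complete at time $t$, then
\[
\|x^{(t)}-x^\beta\|_\infty\le a_\beta(r).
\]
For synchronous execution with $y=0$, $\mu^{(0)}=\1$, and $K^{(0)}_{ij}=\beta Q_{ij}$, the left side equals $a_\beta(t+1)$.
\end{theorem}

Define the \emph{escape radius} by
\[
R_\epsilon=\min\{r:\ a_{\kappa/\epsilon}(r)\le\epsilon\}.
\]

\subsection{Bounds on the Convergence Time}

\begin{theorem}\label{th:time}
The following hold on every weighted graph:
\begin{itemize}
\item[(i)] With $\beta=4\kappa/\epsilon$, the estimates are $\epsilon$-accurate at all times after $8R_\epsilon$ rounds, for any input, initial condition, and schedule.
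\item[(ii)] In the maximum norm,
\[
\tfrac12R_\epsilon-1\le\Tw(\epsilon)\le8R_\epsilon .
\]
\end{itemize}
\end{theorem}

Part (i) remains true if $\kappa$ is replaced by any larger number, both in $\beta$ and in $R_\epsilon$. For unit weights, the escape radius can be estimated from the degrees.

\begin{theorem}\label{th:radius}
Suppose that the weights are unit and that the graph is not a tree. Set $b=\kappa/\epsilon$ and
\[
M=b\max_{v\in V}\bigl[(I+b\Gamma)^{-1}(\dv-2\cdot\1)\bigr]_v .
\]
Then
\begin{align*}
R_\epsilon&\ge\max\bigl\{\tfrac34M,\ (\bar d-2)\,b\log(1/\epsilon)\bigr\},\\
R_\epsilon&\le\bigl\lceil4M+8\sqrt b\,\bigr\rceil\,\bigl\lceil\log_3(1/\epsilon)\bigr\rceil ,\\
M&\le\min\bigl\{(\Delta-2)b,\ (\bar d-2)b+2\|\Gamma^+\dv\|_\infty\bigr\}.
\end{align*}
In the maximum norm, if $\epsilon\le(\bar d-2)^2/\Delta^2$, then
\[
R_\epsilon=\Theta\Bigl((\bar d-2)\frac\kappa\epsilon\log\frac1\epsilon\Bigr)
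\]
with absolute constants.
\end{theorem}

\subsection{The Case of Regular Graphs}

On a $d$-regular graph with unit weights, define $\hat P$ by $(\hat P\mu)_{ij}=\sum_{u\in N(i)\setminus j}\mu_{ui}/(d-1)$, and let $\hat P^\star$ be its Ces\`aro limit. The mixing time of \cite{MVR} is
\[
\tau^\star=\sup_{t\ge0}\Bigl\|\sum_{s=0}^t(\hat P^s-\hat P^\star)\Bigr\|_2 .
\]

\begin{theorem}\label{th:cesaro}
If $d\ge3$, then $(d-2)/\lambda_2\le\tau^\star\le14d/\lambda_2$.
\end{theorem}

A comparison of this kind is implicit in the known spectral decomposition of $\hat P$ \cite{LP} and in the diffusive rate found in \cite{BBG}. We include a short direct proof.

Take the norm $\|\cdot\|_{2,n}$ and $\beta=2/(\lambda_2\epsilon)$. For $d\ge3$, Theorems \ref{th:time}--\ref{th:cesaro} give $\epsilon$-accuracy after
\[
O\bigl((\tau^\star/\epsilon)\log(1/\epsilon)\bigr)
\]
rounds, from any initial condition and under any schedule. This answers the question in \cite{MVR} about $K^{(0)}=0$. On the cycle, $M=0$ and $\lambda_2=\Theta(n^{-2})$. The bound is then $O(n\epsilon^{-1/2}\log(1/\epsilon))$, in place of the $O(n\epsilon^{-1}\log(n/\epsilon))$ obtained in \cite{MVR}.

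\section{Convergence Time from the Zero Initial Condition}

The lower bound in Theorem~\ref{th:time} uses an unfavorable start. The next theorem describes the start $K^{(0)}=0$ on every graph. We write $f\sim g$ when $f/g\to1$.

\begin{theorem}\label{th:zero}
Fix the graph and the weights. The following hold as $\epsilon\to0$:
\begin{itemize}
\item[(i)] If the graph is a tree, then $T^0(\epsilon)$ is eventually equal to its diameter.
\item[(ii)] If the graph has exactly one cycle, with $g$ edges and resistance $\sigma=\sum_{e\in\text{cycle}}1/Q_e$, then
\[
T^0(\epsilon)\sim\frac g2\sqrt{\frac{\kappa}{n\sigma\epsilon}}\,\log\frac1\epsilon .
\]
\item[(iii)] If the graph is $d$-regular with $d\ge3$ and is not bipartite, then $T^0(\epsilon)=\Theta(\log(1/\epsilon))$. For unit weights,
\[
T^0(\epsilon)\sim\frac{\log(1/\epsilon)}{\log((d-1)/\omega_*)} .
\]
Here $\omega_*$ is the largest modulus of a root of $z^2-\lambda z+d-1$, over all adjacency eigenvalues $\lambda\ne d$.
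\item[(iv)] For every other graph,
\[
T^0(\epsilon)\sim(\bar d-2)\,\bar Q\,\frac\kappa\epsilon\log\frac1\epsilon .
\]
Here $\bar Q$ is a weighted harmonic mean of the edge weights, defined in \eqref{eq:Qbar}. For unit weights, $\bar Q=1$.
\end{itemize}
\end{theorem}

The rate in Part (iii) is that of the unattenuated iteration, analyzed in \cite{BBG}. Our theorem adds that no finite $\beta$ improves on it for unit weights. Part (iv) shows that fast convergence in $\epsilon$ is lost on every irregular graph with more than one cycle, whatever the weights.

The mechanism behind Part (iv) is as follows. For about $\log\beta$ steps, attenuation is negligible, and the protocol averages the input over a growing ball of the cover. On the input $y_i=d_i-1$, this average measures the growth rate of the ball. That rate is strictly larger than the true answer $\bar d-1$ unless the graph is regular. The resulting error is then forgotten only on the time scale $(\bar d-2)\bar Q\beta$.

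The order in Part (iv) is uniform over natural families of growing graphs, such as periodic lattices. We say that $G$ \emph{covers} $G_0$ if some map from the nodes of $G$ to those of $G_0$ is a bijection on each neighborhood.

\begin{corollary}\label{co:cover}
Let $G_0$ fall under Theorem~\ref{th:zero}(iv), and use unit weights and the maximum norm. For every connected $G$ that covers $G_0$ and every $\epsilon\le\epsilon_0$,
\[
T^0(\epsilon)=\Theta\bigl(\kappa\,\epsilon^{-1}\log(1/\epsilon)\bigr).
\]
Here $T^0$ and $\kappa$ refer to $G$, while $\epsilon_0$ and the constants depend only on $G_0$.
\end{corollary}

One might hope that the lower bound of Theorem~\ref{th:time} holds for $T^0$ as well, at least at fixed accuracy. This is false.

\begin{theorem}\label{th:gap}
There are arbitrarily large graphs with unit weights and $\Delta=4$ on which, in the maximum norm and for each fixed $\epsilon$,
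\[
T^0(\epsilon)=O(\log n)\quad\text{and}\quad\Tw(\epsilon)=\Omega(\sqrt n).
\]
\end{theorem}

We do not have a formula for $T^0$ that is uniform over all graphs and all $\epsilon$ at once.

\section{Comparison with Pairwise Averaging}

Take unit weights. Synchronous pairwise averaging with the matrix $I-\Gamma/(2\Delta)$ has relaxation time $2\Delta/\lambda_2$. It is $\epsilon$-accurate in $\|\cdot\|_{2,n}$ after $O((\Delta/\lambda_2)\log(1/\epsilon))$ steps. By Theorems \ref{th:time} and \ref{th:radius}, in the maximum norm,
\[
\Tw(\epsilon)+1\ge\frac{\bar d-2}{4\lambda_2\epsilon}\log\frac1\epsilon .
\]
Thus, from worst-case initial messages, consensus propagation can beat the diffusive time scale only if $\bar d-2$ is small compared with $\Delta$.

It does so on graphs with few cycles. Suppose that all degrees are at least $2$, that $|E|=n+k$, and that the diameter is $D$. Each column of $\Gamma^+$ has mean zero and changes by at most $1$ along each edge, so its entries have modulus at most $D$. Hence $\kappa\le nD$ and $\|\Gamma^+\dv\|_\infty\le2kD$, and Theorem~\ref{th:radius} gives
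\[
\Tw(\epsilon)=O\Bigl(\bigl(kD/\epsilon+\sqrt{nD/\epsilon}\,\bigr)\log(1/\epsilon)\Bigr).
\]
For fixed $k$ and $\epsilon$ this is $O(n)$, which extends the result of \cite{MVR} for the cycle.

Finally, consider the $m$-dimensional torus with $m\ge2$ fixed. Conjecture~1 of \cite{MVR} asserts that $\tau^\star=\Theta(n^{(2m-1)/m^2})$. Since $\lambda_2=\Theta(n^{-2/m})$, Theorem~\ref{th:cesaro} gives instead
\[
\tau^\star=\Theta(n^{2/m}),
\]
which is the order of the mixing time of pairwise averaging. Moreover, if the side length is divisible by $4$, then
\begin{equation}\label{eq:torus}
T^0(\epsilon)=\Theta\bigl(n^{2/m}\epsilon^{-1}\log(1/\epsilon)\bigr)
\end{equation}
in the norm $\|\cdot\|_{2,n}$, uniformly in $n$ and in $\epsilon\le\epsilon_0(m)$. This is proved with Corollary~\ref{co:cover}. It shows that the order $(\tau^\star/\epsilon)\log(1/\epsilon)$ is attained.

\appendices

\section{Proofs of Theorems \ref{th:error}, \ref{th:time}, and \ref{th:radius}}

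\subsection{Preliminary Lemmas}

The first lemma controls the error of the limit. Set $\bias(\beta)=\max_{y\in[0,1]^n}\|x^\beta-\bar y\1\|$.

\begin{lemma}\label{le:bias}
We have $\bias(\beta)\le2\kappa/\beta$ and
\[
|\beta\bias(\beta)-\kappa|\le\|\Gamma^+\|\bias(\beta).
\]
In particular, $\bias(\beta)\le\epsilon$ implies $\beta\ge\kappa/\epsilon-\|\Gamma^+\|$. In the maximum norm, it implies $\beta\ge\kappa/(2\epsilon)$.
\end{lemma}
\begin{IEEEproof}
Applying $\Gamma^+$ to $\beta\Gamma x^\beta=y-x^\beta$ gives
\[
\beta(x^\beta-\bar y\1)=\Gamma^+y-\Gamma^+x^\beta .
\]
The first bound follows from $x^\beta\in[0,1]^n$. The second follows from $\Gamma^+x^\beta=\Gamma^+(x^\beta-\bar y\1)$. For the last claim, use $\|\Gamma^+\|_\infty=2\kappa$ and $\epsilon\le1/4$.
\end{IEEEproof}

\begin{lemma}\label{le:scale}
The function $a_\beta(r)$ is nondecreasing in $\beta$ and nonincreasing in $r$. For integers $r,s\ge0$ and $k\ge1$,
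\[
a_\beta(r+s)\le a_\beta(r)a_\beta(s),\qquad a_{k\beta}(kr)\le a_\beta(r).
\]
\end{lemma}
\begin{IEEEproof}
Monotonicity is clear. To reach depth $r+s$, the walk must reach depth $r$ and then move distance $s$ from that point. The cover, rerooted at a copy of $u$, is the cover rooted at $u$. So the strong Markov property gives the first inequality. Jensen's inequality gives $a_{k\beta}(r)\le a_\beta(r)^{1/k}$. Combining the two gives the second.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{th:error}}

Regard a message $(\mu_{ij},K_{ij})$ as a conductance $K_{ij}$ that joins $j$ to a terminal held at potential $\mu_{ij}$. Join each node $i$ by a unit conductance to a terminal at potential $y_i$. Then \eqref{eq:cp} combines conductances in parallel at $i$, and puts the result in series with $\beta Q_{ij}$.

Starting from $x^{(t)}_v$, undo these reductions recursively. A message on $\{i,j\}$ last updated at time $s$ is replaced by a copy of $i$, joined to $j$ by the conductance $\beta Q_{ij}$. This copy carries its own terminal and the messages $\{u,i\}$, $u\ne j$, of time $s-1$. Initial messages remain as terminals. The result is an electrical network on a finite subtree of the cover, in which the root has potential $x^{(t)}_v$. All potentials lie in $[0,1]$, by the maximum principle.

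A message in force at or after the end of round $k$ was computed from messages in force at or after the end of round $k-1$. Hence the subtree contains all nodes of depth at most $r$. At nodes of depth less than $r$, the only terminals are the $y_i$.

Let $f$ be the potential minus the lift of $x^\beta$ to the cover. Then $|f|\le1$. At each node $u$ of depth less than $r$,
\[
f(u)=\beta\sum_{u'\text{ adjacent to }u}Q_{uu'}\bigl(f(u')-f(u)\bigr).
\]
By optional stopping, $x^{(t)}_v-x^\beta_v=\Ex_v[e^{-H_r/\beta}f(X_{H_r})]$, which proves the bound.

In the special case of the theorem, $x^\beta=0$, and the initial messages act as the nodes of depth $t+1$, held at potential $1$. The same identity gives $x^{(t)}_v=\Ex_v[e^{-H_{t+1}/\beta}]$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:time}}

For $\beta=4\kappa/\epsilon$, Lemma~\ref{le:bias} gives $\bias(\beta)\le\epsilon/2$. Lemma~\ref{le:scale} gives
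\[
a_\beta(8R_\epsilon)\le a_\beta(4R_\epsilon)^2\le a_{\kappa/\epsilon}(R_\epsilon)^2\le\epsilon/2 .
\]
Part (i) and the upper bound in Part (ii) now follow from Theorem~\ref{th:error}.

For the lower bound, let $\beta$ achieve $t^*=\Tw(\epsilon)$. Letting $t\to\infty$ shows that $\bias(\beta)\le\epsilon$, so $2\beta\ge\kappa/\epsilon$. The special case of Theorem~\ref{th:error} shows that $a_\beta(t^*+1)\le\epsilon$. Therefore
\[
a_{\kappa/\epsilon}(2t^*+2)\le a_{2\beta}(2t^*+2)\le\epsilon ,
\]
and $R_\epsilon\le2t^*+2$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:radius}}

Write $a=a_b$. Let $o$ be the root, let $|X_s|$ be the depth of the walk, and let $\zeta$ be an independent exponential time of mean $b$. A node other than $o$ has one neighbor of smaller depth, and $o$ has none. Hence
\begin{equation}\label{eq:mart}
|X_s|-\int_0^s\bigl(d_{X_u}-2+2\cdot1_{\{X_u=o\}}\bigr)\,du
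\end{equation}
is a martingale. Its variance is at most $\Delta s$. The projection of the walk to $V$ has generator $-\Gamma$, so
\[
\Ex_v|X_\zeta|=b\bigl[(I+b\Gamma)^{-1}(\dv-2\cdot\1)\bigr]_v+2b\,\Pb_v(X_\zeta=o).
\]

The function $f(u)=\Pb_v(X_\zeta=u)$ solves the resolvent equation on the cover with a unit source at $o$. Thus $f(o)=\|f\|_2^2+b\|\nabla f\|_2^2$, where $\nabla f$ lists the differences across edges. The graph is not a tree, so the cover contains an infinite path from $o$. Telescoping $f^2$ along this path gives
\[
f(o)^2\le2\|f\|_2\|\nabla f\|_2\le f(o)/\sqrt b .
\]
Consequently $L=\max_v\Ex_v|X_\zeta|$ satisfies $M\le L\le M+2\sqrt b$.

For the upper bound, let $p=\Pb_v(H_r<\zeta)$. On this event, $r\le|X_\zeta|+\operatorname{dist}(X_{H_r},X_\zeta)$. Taking expectations and using the strong Markov property gives $rp\le L+Lp$. So $a(r)\le1/3$ when $r\ge4L$, and Lemma~\ref{le:scale} yields the upper bound on $R_\epsilon$.

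For the first lower bound, Lemma~\ref{le:scale} gives
\[
M\le L\le\sum_{s\ge1}a(s)\le R_\epsilon/(1-\epsilon).
\]
For the second, we may assume that $\bar d>2$. Fix $0<\nu<\bar d-2$. The projected walk has the uniform stationary law. By \eqref{eq:mart} and the ergodic theorem, $\Pb_v(|X_s|\ge\nu s)\to1$ as $s\to\infty$. Taking $s=kr/\nu$, we get
\[
a(r)^k\ge a(kr)\ge e^{-kr/(\nu b)}\,\Pb_v(|X_s|\ge kr).
\]
Take $k$th roots, let $k\to\infty$, and let $\nu\uparrow\bar d-2$. This gives $a(r)\ge e^{-r/((\bar d-2)b)}$, and the bound follows at $r=R_\epsilon$.

The bounds on $M$ hold because $(I+b\Gamma)^{-1}$ is stochastic and
\[
b(I+b\Gamma)^{-1}(\dv-\bar d\1)=\bigl(I-(I+b\Gamma)^{-1}\bigr)\Gamma^+\dv .
\]
Finally, use the maximum norm and let $\epsilon\le(\bar d-2)^2/\Delta^2$. Then $\|\Gamma^+\dv\|_\infty\le\Delta\kappa\le(\bar d-2)b$. Since $\kappa\ge1/(4\Delta)$, we also have $\sqrt b\le2(\bar d-2)b$ and $1\le4(\bar d-2)b$. So the upper and lower bounds have the same order. \hfill$\blacksquare$

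\section{Proof of Theorem~\ref{th:cesaro}}

Put $q=d-1$, and use the normalized Euclidean norms on $V$ and $\vec E$. The matrix $\hat P$ is doubly stochastic and irreducible \cite{KS}, so $\hat P^\star$ is the projection onto constants. Let $\Phi$ invert $I-\hat P$ on $\1^\perp$ and vanish on constants. Then
\[
\sum_{s=0}^t(\hat P^s-\hat P^\star)=(I-\hat P^{t+1})\Phi .
\]
This gives $\tau^\star\le2\|\Phi\|$, and averaging over $t$ gives $\tau^\star\ge\|\Phi\|$.

Let $f\perp\1$, $\mu=\Phi f$, and $h_i=\sum_u\mu_{ui}$. The equation $(I-\hat P)\mu=f$ reads
\begin{equation}\label{eq:pair}
q\mu_{ij}+\mu_{ji}=h_i+qf_{ij}.
\end{equation}
Eliminate $\mu_{ji}$ using the same equation for $\{j,i\}$, and sum over $i\in N(j)$. The result is
\[
(\Gamma h)_j=\sum_{i\in N(j)}(qf_{ij}-f_{ji}).
\]
Since $h\perp\1$, we get $\|h\|\le d^2\|f\|/\lambda_2$. By \eqref{eq:pair}, $(d-2)\|\mu\|\le\|h\|+q\|f\|$. As $\lambda_2\le2d$, it follows that $\|\Phi\|\le3d/\lambda_2+2\le7d/\lambda_2$.

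Conversely, take $f_{ij}=\phi_j$, where $\Gamma\phi=\lambda_2\phi$. Then $h=(d(d-2)/\lambda_2+1)\phi$. Since $\|\mu\|\ge\|h\|/d$, we get $\|\Phi\|\ge(d-2)/\lambda_2$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:zero}}

In this appendix, execution is synchronous and $K^{(0)}=0$. The graph and weights are fixed, $\beta$ is large, and $c,C$ are positive constants that depend only on the weighted graph. Set
\[
\Err_t=\max_{y\in[0,1]^n}\|x^{(t)}-x^\beta\| .
\]
The map $y\mapsto x^{(t)}-x^\beta$ is linear and vanishes on constants. So any bounded input may be used to bound $\Err_t$ from below, at the cost of a constant factor.

Lemma~\ref{le:bias} reduces the theorem to estimates of $\Err_t$. If $\beta$ achieves $T^0(\epsilon)$, then
\begin{equation}\label{eq:nec}
\beta\ge(1-o(1))\frac\kappa\epsilon,\qquad\Err_t\le2\epsilon\ \text{ for all }t\ge T^0(\epsilon).
\end{equation}
Conversely, fix $\delta\in(0,1)$ and take $\beta=(1+\delta)\kappa/\epsilon$. For small $\epsilon$, the estimates are $\epsilon$-accurate whenever
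\begin{equation}\label{eq:suf}
\Err_t\le\delta\epsilon/3 .
\end{equation}

\subsection{Preliminary Lemmas}

Let $B$ be the non-backtracking matrix, $(B\eta)_{ij}=\sum_{u\in N(i)\setminus j}\eta_{ui}$. For $e=\{i,j\}$, set $w_e=\beta Q_{ij}$ and
\begin{align*}
F^{(t)}_e&=K^{(t)}_e/\tK^{(t)}_e=w_e/(w_e+\tK^{(t)}_e),\\
\eta^{(t)}_e&=K^{(t)}_e(\mu^{(t)}_e-x^\beta_j)-w_e(x^\beta_i-x^\beta_j).
\end{align*}
For $t\ge1$, set $\xi^{(t)}_e=\eta^{(t)}_e/K^{(t)}_e$. A superscript $\beta$ denotes the limit as $t\to\infty$. By monotonicity of \eqref{eq:cp}, $K^{(t)}$ increases to $K^\beta$, and so $F^{(t)}\ge F^\beta$.

The following lemma gives an exact recursion for the error.

\begin{lemma}\label{le:eta}
For $t\ge1$,
\begin{align}
\eta^{(t)}_e&=F^{(t)}_e(B\eta^{(t-1)})_e,\label{eq:eta}\\
x^{(t)}_v-x^\beta_v&=\sum_{u\in N(v)}\eta^{(t)}_{uv}\Big/S^{(t)}_v.\label{eq:read}
\end{align}
If $y\in[0,1]^n$, then $|\eta^{(0)}_e|\le n$ and
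\begin{equation}\label{eq:ximu}
|\xi^{(t)}_{ij}-(\mu^{(t)}_{ij}-x^\beta_j)|\le n/K^{(t)}_{ij}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Write $x=x^\beta$, so that $y_i-x_i+\sum_uw_{ui}(x_u-x_i)=0$ for each $i$. Together with \eqref{eq:cp}, this gives
\[
\tK^{(t)}_{ij}(\mu^{(t)}_{ij}-x_i)=(B\eta^{(t-1)})_{ij}+w_{ij}(x_i-x_j).
\]
Multiply by $F^{(t)}_{ij}$ and use $F\tK=K$ and $K+Fw=w$ to get \eqref{eq:eta}. The same computation, summed over all neighbors, gives \eqref{eq:read}.

Next suppose that $x_i>x_j$. The currents $w_{uu'}(x_u-x_{u'})$ that leave the set $\{u:x_u\ge x_i\}$ are all positive. Their sum is the sum of $y_u-x_u$ over this set, which is at most $n$. So $|w_{ij}(x_i-x_j)|\le n$, which proves the last two claims.
\end{IEEEproof}

Dividing \eqref{eq:eta} by $K^{(t)}_e$ gives, for $t\ge2$,
\begin{equation}\label{eq:xi}
\xi^{(t)}_e=\sum_{e'}B_{ee'}\frac{K^{(t-1)}_{e'}}{\tK^{(t)}_e}\,\xi^{(t-1)}_{e'} .
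\end{equation}
The coefficients sum to $1-1/\tK^{(t)}_e$. Hence $\xi^{(t)}\to0$ as $t\to\infty$, and
\begin{equation}\label{eq:mono}
\|x^{(t)}-x^\beta\|_\infty\le\|\xi^{(k)}\|_\infty\qquad(t\ge k\ge1).
\end{equation}
Let $\hat y_{ij}=y_i$. For fixed $k$, as $\beta\to\infty$, we have $x^\beta\to\bar y\1$ and
\begin{equation}\label{eq:free}
K^{(k)}\to Z^{(k)}:=\sum_{s<k}B^s\1,\quad K^{(k)}_e\mu^{(k)}_e\to\sum_{s<k}(B^s\hat y)_e .
\end{equation}

If the graph is not a tree, its \emph{core} is what remains after repeatedly deleting nodes of degree one. A directed edge outside the core is \emph{inward} if it points toward the core, and \emph{outward} otherwise. Messages on inward edges depend only on inward edges. Messages on core edges depend only on core and inward edges.

For $t\ge n$, an inward edge has $\eta^{(t)}_e=0$ and $K^{(t)}_e=K^\beta_e$. For a core node $i$, let $m_i$ be $1$ plus the sum of $K^\beta_e$ over the inward edges into $i$. As $\beta\to\infty$, $m_i$ increases to the number of nodes in the tree that hangs from $i$, counting $i$. In particular $\sum_im_i\le n$, and this sum tends to $n$.

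Following outward edges back to the core in \eqref{eq:xi} shows that, for $t\ge2n$,
\begin{equation}\label{eq:core}
\|x^{(t)}-x^\beta\|_\infty\le\max\{|\xi^{(s)}_e|:e\text{ core},\ t-n\le s\le t\}.
\end{equation}

The next lemma controls $\delta_t=\max_{e\text{ core}}(1-K^{(t)}_e/K^\beta_e)$.

\begin{lemma}\label{le:delta}
For $t>n$ and each core edge $e$, $\tK^\beta_e-\tK^{(t)}_e\le\delta_{t-1}\tK^\beta_e$. Moreover,
\[
\delta_t\le\delta_{t-1}\max_{e\text{ core}}F^{(t)}_e .
\]
\end{lemma}
\begin{IEEEproof}
The first claim holds because the inward edges have converged. The second follows from the identities $K^\beta_e-K^{(t)}_e=F^\beta_eF^{(t)}_e(\tK^\beta_e-\tK^{(t)}_e)$ and $F^\beta_e\tK^\beta_e=K^\beta_e$.
\end{IEEEproof}

\subsection{Proof of Part (i)}

If $t$ is at least the diameter, there is no non-backtracking path of length $t+1$. Then $x^{(t)}=x^\beta$ by Lemma~\ref{le:eta}, and a large $\beta$ gives accuracy $\epsilon$. For smaller $t$, some $x^{(t)}_v$ does not depend on some $y_u$. Changing $y_u$ from $0$ to $1$ moves $\bar y$ by $1/n$. So for one of the two inputs the error at $v$ is at least $1/(2n)$. \hfill$\blacksquare$

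\subsection{Proof of Part (ii)}

Fix an orientation of the cycle. If $e'$ precedes $e=\{i,j\}$ in this orientation, then
\[
K^\beta_e-K^\beta_{e'}=m_i-\frac{(\tK^\beta_e)^2}{w_e+\tK^\beta_e}.
\]
Summing around the cycle shows that the fractions add up to $\sum_im_i$. Hence $\tK^\beta_e=O(\sqrt\beta)$, and consecutive values of $K^\beta_e$ differ by at most $n$. It follows that $\tK^\beta_e\sim\sqrt{n\beta/\sigma}$. Let $\rho_-\le\rho_+$ be the geometric means of $F^\beta_e$ over the two orientations. Then
\begin{equation}\label{eq:rhocyc}
\log(1/\rho_\pm)\sim g^{-1}\sqrt{n\sigma/\beta}.
\end{equation}

\emph{Upper bound.} Let $w=\min_ew_e$. On the cycle, $K^{(t)}_e\ge k_t$, where $k_0=0$ and
\[
k_t=1+k_{t-1}-\frac{(1+k_{t-1})^2}{w+1+k_{t-1}} .
\]
This sequence is nondecreasing, and it gains at least $1/2$ per step while $(1+k_{t-1})^2\le w/2$. So for $t\ge\sqrt\beta$ we have $K^{(t)}_e\ge c\sqrt\beta$ and $F^{(t)}_e\le1-c/\sqrt\beta$. Lemma~\ref{le:delta} then gives $\sum_t\delta_t\le C\sqrt\beta$. For $t>n$, it also gives
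\[
\log(F^{(t)}_e/F^\beta_e)\le(\tK^\beta_e-\tK^{(t)}_e)/w_e\le C\delta_{t-1}/\sqrt\beta .
\]
Thus replacing $F^{(t)}$ by $F^\beta$ in a product along the cycle changes it by a bounded factor. By \eqref{eq:eta}, $|\eta^{(t)}_e|\le C\rho_+^t$ on the cycle. By \eqref{eq:core},
\[
\Err_t\le C\beta^{-1/2}\rho_+^t\qquad(t\ge\sqrt\beta+n).
\]
With $\beta=(1+\delta)\kappa/\epsilon$, condition \eqref{eq:suf} holds once $\rho_+^t\le c\delta\sqrt\epsilon$. Now use \eqref{eq:rhocyc} and let $\delta\downarrow0$.

\emph{Lower bound.} Label the cycle by the integers modulo $g$. Let $t\ge1$ satisfy $2t+1\not\equiv0\pmod g$. Since $g\ge3$, one of any two consecutive times does so. Let $z$ be the indicator of node $t$ together with the tree that hangs from it, and take the bounded input $y=\Gamma z+z/\beta$. Then $x^\beta=z/\beta$ and $\eta^{(0)}_{ij}=Q_{ij}(z_j-z_i)$, which vanishes off the cycle.

By \eqref{eq:eta}, only two terms contribute to \eqref{eq:read} at node $0$. They are positive multiples of $\eta^{(0)}_{t+1,t}$ and $\eta^{(0)}_{-t-1,-t}$. The first of these equals $Q_{t,t+1}$. The second is nonnegative, because $-t-1\not\equiv t$. Since $F^{(s)}\ge F^\beta$ and $S^{(t)}_0\le Ct$, we get
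\[
\Err_t\ge c\rho_-^t/t .
\]
Choose such a $t$ within $2$ of $1-\delta$ times the expression in Part (ii). For any $\beta$ allowed by \eqref{eq:nec}, the right side is at least $\epsilon^{1-\delta/2+o(1)}$, which exceeds $2\epsilon$. Hence $T^0(\epsilon)>t$. \hfill$\blacksquare$

\subsection{Graphs with More Than One Cycle}

Suppose that $|E|>n$. The core then has minimum degree at least $2$ and is not a cycle, so the core block $B_c$ of $B$ is irreducible \cite{KS}. Its row sums are at least $1$ and are not all equal to $1$. So its Perron root $\omega$ exceeds $1$.

For $t>n$, \eqref{eq:xi} restricts to the core as $\xi^{(t)}=P_t\xi^{(t-1)}$. Let $P$ be the limit of $P_t$ as $t\to\infty$, and let $\rho$ be its Perron root. The following lemma describes the slow mode.

\begin{lemma}\label{le:slow}
The following hold:
\begin{itemize}
\item[(i)] On the core, $1/K^{(t)}_e\le C(\beta^{-1}+\omega^{-t})$ for $t\ge1$.
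\item[(ii)] As $\beta\to\infty$, $P$ tends to an irreducible stochastic matrix. If $\varpi$ is its stationary law and
\begin{equation}\label{eq:Qbar}
1/\bar Q=\sum_{e\text{ core}}\varpi_e/Q_e ,
\end{equation}
then $1-\rho\sim1/((\bar d-2)\bar Q\beta)$.
\item[(iii)] Fix $k\ge n$. As $\beta\to\infty$, uniformly in $t\ge\sqrt\beta$,
\[
(P_t\cdots P_{k+1}\1)_e=\bigl(1+O(\omega^{-k})+o(1)\bigr)\rho^t .
\]
\end{itemize}
\end{lemma}
\begin{IEEEproof}
For Part (i), let $B_c\psi=\omega\psi$ with $0<\psi\le\1$, and set $u_t=\max_e\psi_e/K^{(t)}_e$. Then $\tK^{(t+1)}_e\ge\omega\psi_e/u_t$. So $u_{t+1}\le C/\beta+u_t/\omega$, and $u_1\le C$.

For Part (ii), note that the recursion for $K^{(t)}/\beta$ is monotone in $1/\beta$. Thus $K^\beta/\beta$ is nonincreasing in $\beta$. By Part (i), it has a positive limit on the core, while $K^\beta_e\le n$ on inward edges. So $P$ has a stochastic limit with the same support as $B_c$. By simplicity of the Perron root, the normalized right and left Perron vectors of $P$ tend to $\1$ and $\varpi$.

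Now take the input $y_i=d_i-2$, so that $\hat y=B\1-\1$. Set $\theta_e=K^\beta_e\mu^\beta_e+1$. The fixed point equations and the identity $1-F^\beta_e=K^\beta_e/w_e$ give $\theta_e=F^\beta_e(B\theta)_e+K^\beta_e/w_e$. Therefore $\ell_e=\beta\theta_e/K^\beta_e$ satisfies
\[
\ell_e=\frac1{Q_e}+\sum_{e'}B_{ee'}\frac{K^\beta_{e'}}{\tK^\beta_e}\,\ell_{e'} .
\]
This recursion shows that $\ell$ is bounded on inward edges. On the core it therefore reads
\[
\ell_e-(P\ell)_e=1/Q_e+O(1/\beta).
\]
Letting $t\to\infty$ in \eqref{eq:ximu}, after rescaling the input, shows that $\mu^\beta_e=x^\beta_j+O(1/\beta)$ on the core. So $\ell_e/\beta\to\bar d-2$ there. Multiplying the last display by the left Perron vector of $P$ gives $(1-\rho)\beta(\bar d-2)\to1/\bar Q$.

For Part (iii), let $t_1=\lceil\sqrt\beta\rceil$. Row $e$ of $P_s$ sums to a number in $[1-n/\tK^{(s)}_e,1]$. By Part (i), the entries of $P_{t_1}\cdots P_{k+1}\1$ are thus $1-O(\omega^{-k})-O(\beta^{-1/2})$.

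Part (i) also gives $F^{(s)}_e\le1-c$ on the core for $s\ge C\log\beta$. By Lemma~\ref{le:delta}, $\sum_{s\ge t_1}\delta_s\to0$. The ratio of a nonzero entry of $P_s$ to that of $P$ lies between $1-\delta_{s-1}$ and its reciprocal. Hence $P_t\cdots P_{t_1+1}=(1+o(1))P^{t-t_1}$ entrywise. Finally, $P^s\1=(1+o(1))\rho^s\1$ uniformly in $s$, because the right Perron vector tends to $\1$. Since $\rho^{t_1}\to1$, the claim follows.
\end{IEEEproof}

Let $p$ be the period of $B_c$. Assign to each core edge a class $\chi(e)$ modulo $p$, so that $\chi(e)=\chi(e')+1$ whenever $B_{ee'}=1$. The next lemma shows that the slow mode is excited.

\begin{lemma}\label{le:excite}
Suppose that the graph is irregular, and take $y_i=d_i-1$. There are numbers $b_0,\ldots,b_{p-1}$, with positive mean $\bar b$, such that for every core edge $e$,
\[
\lim_{k\to\infty}\limsup_{\beta\to\infty}|\xi^{(k)}_e-b_{\chi(e)-k}|=0 .
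\]
\end{lemma}
\begin{IEEEproof}
Here $\hat y=B\1$. By \eqref{eq:free}, $\mu^{(k)}_e\to(Z^{(k+1)}_e-1)/Z^{(k)}_e$ as $\beta\to\infty$. On the core, $Z^{(k)}=m+B_cZ^{(k-1)}$ for $k>n$, where $m$ is a fixed positive vector.

By the Perron--Frobenius theorem, there are positive right and left eigenvectors $\psi,\psi'$ of $B_c$ such that, for each vector $u$,
\[
\omega^{-k}(B_c^ku)_e-\psi_e\sum_{e':\,\chi(e')=\chi(e)-k}\psi'_{e'}u_{e'}\to0 .
\]
Apply this to each term of $Z^{(k)}=B_c^{k-n}Z^{(n)}+\sum_{s=n+1}^kB_c^{k-s}m$. Since $\omega>1$, dominated convergence gives
\[
Z^{(k)}_e\sim\omega^k\psi_e\,\alpha_{\chi(e)-k}
\]
for some positive numbers $\alpha_0,\ldots,\alpha_{p-1}$. In view of \eqref{eq:ximu}, the limit in the lemma holds with
\[
b_j=\omega\,\alpha_{j-1}/\alpha_j-(\bar d-1).
\]
The ratios $\alpha_{j-1}/\alpha_j$ have product $1$. So $\bar b\ge\omega-(\bar d-1)$, by the inequality of arithmetic and geometric means.

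It remains to show that $\omega>\bar d-1$. This follows from \cite{AHL}, but we give a short argument using the Bethe Hessian \cite{SKZ}. Let $A$ be the adjacency matrix, and set $J(s)=s^2I-sA+\diag(\dv)-I$. The Ihara--Bass formula \cite{Bass,KS} states that
\[
\det(sI-B)=(s^2-1)^{|E|-n}\det J(s).
\]
The spectral radius of $B$ is $\omega$, so $J(s)$ is nonsingular for $s>\omega$. It is positive definite for large $s$, and therefore $J(\omega)$ is positive semidefinite. Now
\[
J(\omega)\1=(\omega-1)\bigl((\omega+1)\1-\dv\bigr).
\]
This vector is nonzero, because the graph is irregular. Hence $\1^\top J(\omega)\1>0$, which says that $\omega+1>\bar d$.
\end{IEEEproof}

\subsection{Proof of Part (iv)}

The graphs in question have $|E|>n$, and are either irregular or regular and bipartite. We claim that, for large $\beta$,
\begin{align}
\Err_t&\le C\rho^t&&(t\ge\sqrt\beta+n),\label{eq:up}\\
\max_{t\le s<t+p}\Err_s&\ge c\rho^t&&(t\ge\sqrt\beta).\label{eq:low}
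\end{align}
The vector $\xi^{(n)}$ is bounded, by \eqref{eq:ximu}. So \eqref{eq:up} follows from Lemma~\ref{le:slow}(iii) and \eqref{eq:core}.

To prove \eqref{eq:low} for an irregular graph, take $y_i=d_i-1$. The product $P_t\cdots P_{k+1}$ links $e$ only to edges $e'$ with $\chi(e')-k=\chi(e)-t$. Given $\gamma>0$, choose $k$ large and then $\beta$ large. Lemmas \ref{le:slow}(iii) and \ref{le:excite} give
\[
|\rho^{-t}\xi^{(t)}_e-b_{\chi(e)-t}|\le\gamma
\]
for all core edges $e$ and all $t\ge\sqrt\beta$.

Fix a core node $v$. By \eqref{eq:read}, $x^{(t)}_v-x^\beta_v$ is the sum of $(K^{(t)}_e/S^{(t)}_v)\xi^{(t)}_e$ over the core edges $e$ into $v$. As $\beta\to\infty$, these coefficients tend to a probability vector $\pi$, uniformly in $t\ge\sqrt\beta$. So for large $\beta$,
\[
\Bigl|\rho^{-t}(x^{(t)}_v-x^\beta_v)-\sum_e\pi_eb_{\chi(e)-t}\Bigr|\le2\gamma .
\]
The average of the sum over $p$ consecutive values of $t$ is $\bar b$. Taking $\gamma=\bar b/4$ proves \eqref{eq:low}.

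For a $d$-regular bipartite graph, let $y=\pm1$ on the two sides, and put $q=d-1$. By \eqref{eq:free},
\[
\mu^{(k)}_{ij}\to y_i\sum_{s<k}(-q)^s\Big/\sum_{s<k}q^s ,
\]
which is $(-1)^{k-1}y_i(d-2)/d+o(1)$ as $k\to\infty$. Each step of \eqref{eq:xi} changes the side. As above, $\rho^{-t}\xi^{(t)}_{ij}$ is within $\gamma$ of $(-1)^{t-1}y_i(d-2)/d$. All edges into a given node come from the same side, so \eqref{eq:low} follows.

The upper bound in Part (iv) now follows from \eqref{eq:suf}, \eqref{eq:up}, and Lemma~\ref{le:slow}(ii), on letting $\delta\downarrow0$. For the lower bound, let $\beta$ achieve $T^0(\epsilon)$, and set $t=\max\{T^0(\epsilon),\lceil\sqrt\beta\rceil\}$. By \eqref{eq:nec} and \eqref{eq:low}, $c\rho^t\le2\epsilon$. Since $\rho^{\lceil\sqrt\beta\rceil}\to1$, we must have $t=T^0(\epsilon)$ for small $\epsilon$. Thus
\[
T^0(\epsilon)\ge(1-o(1))(\bar d-2)\bar Q\beta\log(1/\epsilon),
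\]
and \eqref{eq:nec} completes the proof. \hfill$\blacksquare$

\subsection{Proof of Part (iii)}

Put $q=d-1$, so that $\sqrt q\le\omega_*<q$. Let $(U_t)_{vu}$ count the non-backtracking paths of length at most $t$ from $v$ to $u$. Then $U_0=I$, $U_1=I+A$, and $U_{t+1}=AU_t-qU_{t-1}$.

Take an eigenvalue $\lambda\ne d$ of $A$, and let $z_1,z_2$ be the roots of $z^2-\lambda z+q$, with $|z_1|\ge|z_2|$. The corresponding eigenvalues $u_t$ of $U_t$ satisfy $u_{t+1}-z_2u_t=(1+z_1)z_1^t$. Hence $|u_t|\le(1+2t)\omega_*^t$. If $|z_1|=\omega_*$, we also have
\begin{equation}\label{eq:ulow}
\max\{|u_t|,|u_{t+1}|\}\ge c\,\omega_*^t .
\end{equation}

\emph{Upper bound.} For $y\perp\1$, let $h^{(k)}=\sum_{s<k}B^s\hat y$. Then $h^{(k+1)}_{ij}=(U_ky)_i-h^{(k)}_{ji}$. Consequently
\begin{equation}\label{eq:half}
\|U_ky\|_2\le(1+2k)\omega_*^k\|y\|_2,\quad\|h^{(k)}\|_\infty\le k^2\omega_*^k\|y\|_2 .
\end{equation}
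Since $Z^{(k)}_e\ge q^{k-1}$, \eqref{eq:ximu} and \eqref{eq:free} give
\[
\limsup_{\beta\to\infty}\max_{y\in[0,1]^n}\|\xi^{(k)}\|_\infty\le Ck^2(\omega_*/q)^k .
\]
Choose $k$ so that the right side is less than $\epsilon/2$, and then choose $\beta$ large. By \eqref{eq:mono}, for any weights,
\[
T^0(\epsilon)\le(1+o(1))\log(1/\epsilon)/\log(q/\omega_*).
\]

\emph{Lower bound for any weights.} The estimate $x^{(t)}_v$ is a weighted average of $y$ over the ball of radius $t$ in the cover. The weight of a node is a product of factors $F^{(s)}_e\ge1-Cq^s/\beta$, with distinct $s\le t$. Thus, when $q^t/\beta$ is small, $x^{(t)}$ is within $Cq^t/\beta$ of the unweighted average, which is $U_ty$ divided by the size of the ball.

Take $t=\lfloor\frac12\log_q(1/\epsilon)\rfloor$. By \eqref{eq:nec}, $q^t/\beta=O(\sqrt\epsilon)$. By \eqref{eq:ulow}, for a suitable input the unweighted average has error at least $cq^{-t/2}\ge c\epsilon^{1/4}$ at time $t$ or $t+1$. So $T^0(\epsilon)>t$ for small $\epsilon$.

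\emph{Lower bound for unit weights.} Now $K^{(s)}$, $F^{(s)}$, and $S^{(s)}$ are scalars. The sum $\sum_u(B^t\eta^{(0)})_{uv}$ is the total current of the lift of $x^\beta$ out of the ball of radius $t$. It therefore equals $(U_t\beta\Gamma x^\beta)_v$. By Lemma~\ref{le:eta},
\[
x^{(t)}-x^\beta=\phi_t\,U_t(y-x^\beta),
\]
where
\[
\phi_t=\frac{\prod_{s=1}^tF^{(s)}}{S^{(t)}}=\frac{K^{(t)}q^{1-t}}{1+dK^{(t)}}\prod_{s=1}^{t-1}\Bigl(1+\frac1{qK^{(s)}}\Bigr)^{-1}.
\]
By Lemma~\ref{le:slow}(i), $\phi_t\ge cq^{-t}$ for $t\le\beta$. Take $y$ to be an eigenvector for which \eqref{eq:ulow} holds, so that $y-x^\beta=(1-O(1/\beta))y$. Then $\max\{\Err_t,\Err_{t+1}\}\ge c(\omega_*/q)^t$ for $t+1\le\beta$. Together with \eqref{eq:nec}, this gives the matching lower bound. \hfill$\blacksquare$

\section{Proofs of Corollary~\ref{co:cover} and Theorem~\ref{th:gap}}

\subsection{Proof of Corollary~\ref{co:cover} and of \eqref{eq:torus}}

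The upper bounds follow from Theorems \ref{th:time} and \ref{th:radius}.

An input lifted from $G_0$ produces the lifted estimates on $G$. Lifting preserves both norms, because all fibers have the same size. Hence $\Err_t$ on $G$ is at least $\Err_t$ on $G_0$. Let $\beta$ achieve $T^0(\epsilon)$ on $G$. If $\beta$ is large and $\epsilon$ is small, in terms of $G_0$ alone, then \eqref{eq:low} gives $T^0(\epsilon)\ge c\beta\log(1/\epsilon)$, as in the proof of Part (iv). In the maximum norm, $\beta\ge\kappa/(2\epsilon)\ge1/(8\Delta\epsilon)$. So $\beta$ is indeed large, and the corollary follows.

A torus whose side $s$ is divisible by $4$ covers the torus of side $4$, which is regular and bipartite. For the input $y_i=(1+\cos(2\pi i_1/s))/2$,
\[
\|x^\beta-\bar y\1\|_{2,n}=\frac1{2\sqrt2\,(1+\beta\lambda_2)} .
\]
So $\beta\ge c\,n^{2/m}/\epsilon$, and the same argument proves \eqref{eq:torus}. \hfill$\blacksquare$

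\subsection{Proof of Theorem~\ref{th:gap}}

By Friedman's theorem \cite{Fr}, for every large even $n_0$ there is a connected $3$-regular graph on $n_0$ nodes whose adjacency eigenvalues other than $3$ have modulus at most $2.9$. For this graph, $\omega_*<1.8$ and $q=2$. Join one of its nodes by a single edge to the root of a binary tree with $s=\lfloor\sqrt{n_0}\rfloor$ nodes and depth $O(\log n_0)$.

Let $y$ be the indicator of the tree. Then $\Gamma^+y$ changes by $s(1-s/n)$ across the joining edge, so $\kappa\ge s/4$. Since $\bar d\to3$, Theorems \ref{th:time} and \ref{th:radius} give $\Tw(\epsilon)=\Omega(\sqrt n)$.

Now start from $K^{(0)}=0$ with any $y\in[0,1]^n$. Let $k=\lceil C\log n\rceil$ for a large absolute constant $C$. On inward edges, $\xi^{(k)}_e=0$. On any other edge, by \eqref{eq:free}, $\mu^{(k)}_e$ tends as $\beta\to\infty$ to the average of $y$ over a subtree of the cover with $Z^{(k)}_e\ge n^2$ nodes.

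A non-backtracking path that enters the binary tree never returns to the core. So the copies of core nodes in this subtree form a ball, or one branch of a ball, in the cover of the $3$-regular graph. Its radius is $k-O(\log n)$. Apply \eqref{eq:half} to the centered indicator of a node. This shows that all core nodes occur equally often, up to a factor $1+O(1/n)$.

Each copy of the attachment node carries at most $s$ further nodes, and at most $s$ more lie at the start of the subtree. So nodes outside the core make up a fraction $O(s/n)$. The limit of $\mu^{(k)}_e$ is therefore $\bar y+O(n^{-1/2})$. By \eqref{eq:ximu} and \eqref{eq:mono}, for large $\beta$ the error is $O(n^{-1/2})$ at all times $t\ge k$. Hence $T^0(\epsilon)\le k$ for large $n$. \hfill$\blacksquare$

\end{document}
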